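\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the characterisation of ubiquitous oriented rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gut, Krill and Reich proved that an oriented ray is ubiquitous if and only if
its arcs change direction only finitely often. We give a short proof. One
implication comes from a single application of Hall's marriage theorem, the
other from one construction that works for all rays at once.
\end{abstract}

\maketitle

\section{Introduction}

A graph or digraph $H$ is \emph{ubiquitous} if, in every host, the existence of
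arbitrarily large finite sets of vertex-disjoint copies of $H$ forces the
existence of an infinite such set. Copies are understood as sub(di)graphs, not
necessarily induced.

The subject goes back to Halin~\cite{Halin}, who showed that the undirected ray
is ubiquitous. Zuther~\cite[Theorem~2.17]{Zuther} did the same for the
consistently oriented ray. Gut, Krill and Reich~\cite{GKR} then settled the
question for all \emph{oriented rays}, the digraphs obtained by orienting the
edges of a ray. They went on to treat the oriented double rays other than the
consistently oriented one~\cite{GKR2}. That last case was recently decided in
the negative by Hamann and Heuer~\cite{HH2}, who also report an independent
solution by Uyar.

An arc of an oriented ray is \emph{out-oriented} if it points away from the
first vertex of the ray, and \emph{in-oriented} if it points towards it. Our
aim is a simpler proof of the following result.

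\begin{theorem}[Gut, Krill and Reich {\cite[Theorem~1.1]{GKR}}]\label{thm:main}
For an oriented ray $R$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ is ubiquitous;
\item $R$ has only finitely many in-oriented arcs or only finitely many
out-oriented arcs.
\end{enumerate}
\end{theorem}

The proof of (b)$\Rightarrow$(a) in~\cite{GKR} adapts the textbook proof of
Halin's theorem~\cite[Theorem~8.2.5]{Diestel}. It adds one ray at a time, and
at every step reroutes the earlier rays by Menger's theorem. In
Section~\ref{sec:positive} we obtain all the rays simultaneously, as orbits of
an injective map supplied by Hall's theorem. The device of encoding disjoint
paths by a matching in which a vertex may represent itself is classical; see
for instance Ingleton and Piff~\cite{IP}. To prepare for it we use a version of
the forking lemma~\cite[Lemma~3.3]{GKR}, which we prove by a condensed form of
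the original pigeonhole argument. Our version also makes the union of the
chosen copies locally finite; a similar reduction appears
in~\cite[Lemma~3.2]{HH1}.

For (a)$\Rightarrow$(b), Gut, Krill and Reich glue infinitely many copies of
$R$ together at single vertices. They give two constructions with separate
analyses, according to whether the directed subpaths of $R$ have bounded
length. In Section~\ref{sec:negative} we keep their framework and take one
idea from each case. The first is to glue a vertex of out-degree~$2$ to a
vertex of in-degree~$2$, as in~\cite[Theorem~4.2]{GKR} and, for periodic double
rays,~\cite[Theorem~3.6]{GKR2}. The second is to glue so far out that finitely
many unwanted paths have already ceased to look like $R$, as
in~\cite[Theorem~4.4]{GKR}. The new point is that these two ideas together
suffice for every $R$ violating~(b). There is then no case distinction, and
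neither the lengths of directed subpaths nor the periodicity of $R$ play any
role.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows~\cite{Diestel}, and $0\in\N$. Rays and paths may be
oriented arbitrarily, and we traverse them from their first vertex regardless
of the directions of their arcs. The first vertex of a ray is its \emph{root}.
For a vertex $v$ of a ray $S$, we write $Sv$ for the initial segment ending in
$v$ and $vS$ for the tail starting in $v$. A ray without in-oriented arcs is an
\emph{out-ray}. A \emph{source} of a ray is a vertex of out-degree~$2$ in that
ray, and a \emph{sink} is a vertex of in-degree~$2$. A ray that violates~(b)
has infinitely many sources and infinitely many sinks.

A path \emph{fits} a ray $R$ if it is isomorphic to an initial segment of $R$,
with its first vertex corresponding to the root. A ray is a copy of $R$ exactly
when its $k$-th arc is oriented like the $k$-th arc of $R$ for every $k$, that
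is, exactly when all its initial segments fit $R$.

The only result we quote is the marriage theorem for families of finite sets.
We need it for countable families, where it follows from the finite marriage
theorem by K\H{o}nig's infinity lemma.

\begin{theorem}[M.~Hall~\cite{Hall}]\label{thm:hall}
Let $(A_i)_{i\in I}$ be a family of finite sets such that
$|\bigcup_{i\in J}A_i|\geq|J|$ for every finite $J\subseteq I$. Then there are
pairwise distinct representatives $a_i\in A_i$, one for each $i\in I$.
\end{theorem}

\section{Positive results}\label{sec:positive}

We begin with the implication (b)$\Rightarrow$(a).

\begin{theorem}\label{thm:positive}
Every ray with only finitely many in-oriented arcs, or only finitely many
out-oriented arcs, is ubiquitous.
\end{theorem}

Lemma~\ref{lem:orbits} produces infinitely many disjoint out-rays, and
Lemma~\ref{lem:select} ensures that we can extend them to disjoint copies of
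the given ray.

\begin{lemma}\label{lem:orbits}
For each $n\geq1$ let $E_n$ be a set of $n$ disjoint out-rays in a digraph.
Suppose that every vertex lies on members of only finitely many $E_n$. Then the
union of all these rays contains disjoint out-rays $Q_1,Q_2,\dots$ such that
each $Q_n$ starts at the root of a member of $E_n$.
\end{lemma}

\begin{proof}
Let $V$ be the vertex set of the union. Let $A_n$ be the set of roots of the
members of $E_n$. For $v\in V$, let $B_v$ consist of $v$ and its successors on
the given rays. All these sets are finite.

We check Hall's condition for the family formed by all the $A_n$ and all the
$B_v$. Let $N\subseteq\{1,2,\dots\}$ and $X\subseteq V$ be finite, and put
\[
U:=\bigcup_{n\in N}A_n\cup\bigcup_{v\in X}B_v .
\]
Then $X\subseteq U$, which settles the case $N=\emptyset$. Otherwise let
$n:=\max N\geq|N|$. Each of the $n$ disjoint rays in $E_n$ has a first vertex
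outside $X$. This vertex is either its root or the successor of a vertex
in~$X$, so it lies in $U$. Hence $|U|\geq|X|+n\geq|X|+|N|$.

Theorem~\ref{thm:hall} yields pairwise distinct representatives $a_n\in A_n$
and $f(v)\in B_v$. Thus $f\colon V\to V$ is injective, and the $a_n$ are
distinct and lie outside its image. If $f^k(a_m)=f^\ell(a_n)$ with
$k\leq\ell$, then $a_m=f^{\ell-k}(a_n)$, so $k=\ell$ and $m=n$. Therefore the
sequences
\[
a_n,\ f(a_n),\ f^2(a_n),\ \dots\qquad(n\geq1)
\]
are disjoint and have no repetitions. Since $f(v)\neq v$ implies that $f(v)$ is
a successor of $v$ on one of the given out-rays, these sequences are the
required out-rays $Q_n$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $R$ be a ray, let $h\in\N$, and write $\hat S$ for the set of the first $h$
vertices of a copy $S$ of $R$. If a digraph $D$ contains arbitrarily many
disjoint copies of $R$, then for each $n\geq1$ we can choose a set $F_n$ of $n$
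disjoint copies of $R$ in $D$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:forked} $\hat S$ avoids $S'$ whenever $S\in F_m$ and
$S'\in F_n$ with $m\neq n$, and
\item\label{it:finite} every vertex lies on members of only finitely many
$F_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adapting a term from~\cite{BEEGHPT}, call a set of copies of $R$ \emph{thick}
if it contains arbitrarily many disjoint ones. If a thick set is a union of
finitely many sets, then one of these is thick. Moreover, a thick set remains
thick when we delete all copies that meet a given finite set of vertices.

Along with the $F_n$ we define thick sets $\T_0\supseteq\T_1\supseteq\cdots$,
where $\T_0$ consists of all copies of $R$ in $D$. Given $\T_{n-1}$, take $n+h$
disjoint copies from it. For every $S\in\T_{n-1}$, the set $\hat S$ avoids some
$n$ of them. As there are only finitely many ways to choose $n$ of them, one
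choice $F_n$ makes
\[
\{S\in\T_{n-1}:\hat S\text{ avoids every member of }F_n\}
\]
thick. We obtain $\T_n$ from this set by deleting every copy that contains one
of the first $n+h$ vertices of a member of $F_1\cup\dots\cup F_n$.

If $m<n$, then $F_n\subseteq\T_{n-1}\subseteq\T_m$, and the two restrictions
imposed on $\T_m$ give \ref{it:forked} in both directions. The $k$-th vertex of
a member of $F_m$ lies on no member of $F_n$ with $n>\max\{k,m\}$, which
gives~\ref{it:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $R$ be such a ray and let $D$ contain arbitrarily many disjoint copies
of~$R$. Reversing all arcs of $R$ and $D$ if necessary, we may assume that
deleting the first $h$ vertices of $R$ leaves an out-ray, for some $h\in\N$.
Take $F_1,F_2,\dots$ from Lemma~\ref{lem:select}, and apply
Lemma~\ref{lem:orbits} to the sets $E_n:=\{S-\hat S:S\in F_n\}$. We obtain
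disjoint out-rays $Q_n$ and copies $S_n\in F_n$ such that $Q_n$ has the same
root as $S_n-\hat S_n$.

By \ref{it:forked} and the disjointness of the members of $F_n$, the sets
$\hat S_n$ are pairwise disjoint and avoid all members of all the $E_m$. Hence
they avoid all the $Q_m$. Replacing the tail $S_n-\hat S_n$ of each $S_n$ by
$Q_n$ thus gives infinitely many disjoint copies of $R$.
\end{proof}

\section{Negative results}\label{sec:negative}

It remains to show that (a) fails whenever (b) does.

\begin{theorem}\label{thm:negative}
No ray with infinitely many sources and infinitely many sinks is ubiquitous.
\end{theorem}

Fix such a ray $R$, and let $D_0$ be the union of disjoint copies
$R_0,R_1,\dots$ of $R$. Let $(i_n,j_n)_{n\in\N}$ list the pairs $(i,j)\in\N^2$
with $j>2i$, each of them infinitely often. We shall obtain $D_{n+1}$ from
$D_n$ by identifying a source of $R_{i_n}$ with a sink of $R_{j_n}$ to form a
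vertex $g_n$ (Figure~\ref{fig:glue}). The rays $R_i$ keep their names
throughout.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.2]
\foreach \x/\y in {0/0,1/0,-1/0,0/1,0/-1} \fill (\x,\y) circle (1.6pt);
\draw[->,thick] (0.1,0) -- (0.9,0);
\draw[->,thick] (-0.1,0) -- (-0.9,0);
\draw[->,thick] (0,0.9) -- (0,0.1);
\draw[->,thick] (0,-0.9) -- (0,-0.1);
\draw[dotted,thick] (1.1,0) -- (1.7,0);
\draw[dotted,thick] (-1.1,0) -- (-1.7,0) node[left] {$R_{i_n}$};
\draw[dotted,thick] (0,1.1) -- (0,1.5);
\draw[dotted,thick] (0,-1.1) -- (0,-1.5) node[below] {$R_{j_n}$};
\node at (0.35,0.3) {$g_n$};
\end{tikzpicture}
\caption{At $g_n$, the direction of an arc determines its ray.}
\label{fig:glue}
\end{figure}

Suppose that $D_n$ has been defined, and consider the finite set
\[
X_n:=\bigcup_{k<n}\bigl(V(R_{i_k}g_k)\cup V(R_{j_k}g_k)\bigr).
\]
It contains all vertices identified so far, and it meets each $R_i$ in a
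possibly empty initial segment. Once a ray in $D_n$ leaves $X_n$, it must
therefore follow one of the tails $R_i-X_n$ forever. So only finitely many rays
in $D_n$ have their root in $X_n$. For each of them that is not a copy of $R$,
choose an initial segment that does not fit $R$. Let $Y_n$ be the finite set
consisting of $X_n$, its neighbours, and the vertices of the chosen segments.
Now form $g_n$ from any source of $R_{i_n}$ and any sink of $R_{j_n}$ that both
lie outside $Y_n$.

Let $D$ be the digraph obtained from $D_0$ by making all these
identifications. Every $g_n$ lies on exactly two of the $R_i$. No two of the
$g_n$ are adjacent, so no two arcs of $D$ have the same endvertices. The sets
$X_n$ increase and exhaust $V(D)$, because every $R_i$ contains infinitely many
of the $g_n$.

\begin{lemma}\label{lem:tail}
Every copy $S$ of $R$ in $D$ shares a tail with some $R_i$.
\end{lemma}

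\begin{proof}
Choose $m$ such that $X_m$ contains the root of $S$, and let $v$ be the first
vertex of $S$ outside $X_m$. The arc by which $S$ reaches $v$ belongs to some
$R_i$. As $X_m$ meets $R_i$ in an initial segment, this arc precedes $v$ on
$R_i$. We show that $vS=vR_i$.

Suppose not. Then $S$ follows $vR_i$ up to some vertex, possibly $v$ itself,
and leaves that vertex by an arc not in $R_i$. This vertex is some $g_n$ with
$i\in\{i_n,j_n\}$, and $n\geq m$ since it lies outside $X_m$. Hence $Sg_n$
consists of a path in $X_n$ followed by an initial segment of $R_i-X_n$.
Consequently
\[
S':=Sg_n\cup g_nR_i
\]
was already a ray in $D_n$, with its root in $X_n$.

If $S'$ were not a copy of $R$, then the initial segment chosen for it would
lie in $Y_n$, and so would end before $g_n$. It would thus be an initial
segment of $S$ that does not fit $R$, which is impossible. So $S$ and $S'$ are
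two copies of $R$ that coincide up to $g_n$. Their next arcs therefore either
both point away from $g_n$ or both point towards it. But the next arc of $S'$
belongs to $R_i$, while that of $S$ belongs to the other ray through $g_n$.
This is a contradiction, since $g_n$ is a source of one of these two rays and a
sink of the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
For every $k$, the copies $R_k,R_{k+1},\dots,R_{2k}$ of $R$ are disjoint
in~$D$. Now let $\mathcal S$ be any non-empty set of disjoint copies of $R$ in
$D$. By Lemma~\ref{lem:tail}, some member of $\mathcal S$ contains a tail of
some $R_i$. For $j>2i$, the rays $R_i$ and $R_j$ have infinitely many common
vertices, so this member meets every tail of $R_j$. By Lemma~\ref{lem:tail}
again, every other member of $\mathcal S$ shares a tail with one of
$R_0,\dots,R_{2i}$. No two members share tails with the same ray, and hence
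$|\mathcal S|\leq2i+1$.
\end{proof}

Theorems~\ref{thm:positive} and~\ref{thm:negative} together prove
Theorem~\ref{thm:main}.

\end{document}
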